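\documentclass{scrartcl}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage[linesnumbered,vlined,boxed]{algorithm2e}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{xmp}{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Ot}{\tilde O}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Jacobian arithmetic and Riemann--Roch spaces in almost quadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the group law on the Jacobian of any curve of genus $g$ over any perfect field costs $O(g^{2+\varepsilon})$ operations, after a precomputation attached to the curve. The previous exponent was that of matrix multiplication. For a general nodal plane curve of degree $d$ and geometric genus $g$ over a finite field, no precomputation is needed: we find a random function of a Riemann--Roch space $L(D)$ in time almost quadratic in $d+g+|D|$, however many nodes there are. In particular, a general rational plane curve is parametrised in time almost linear in the size of its equation. The algorithms express functions as polynomials of small degree in a few auxiliary functions. For plane curves, these are the first derivatives of $y$ with respect to $x$.
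\end{abstract}

\section{Introduction}

\paragraph{Context and main result.}
Poteaux and Weimann \cite{PW19} test irreducibility in $\K[[x]][y]$ in quasi-linear time. One reason for wanting such local algorithms is global: the branches of a curve give its integral bases, hence its Riemann--Roch spaces, its group of divisor classes and, in genus zero, its parametrisations. This global stage is much slower than the local one, because it rests on dense linear algebra over $\K$ or over $\K[x]$. Our aim is to remove this linear algebra.

Throughout, $\K$ is a perfect field of any characteristic and $X$ is a smooth, projective, geometrically irreducible curve of genus $g$ over $\K$. We fix $\varepsilon>0$.

\begin{thm}\label{thm:jac}
Let $g\ge2$. After a precomputation depending only on $X$ and $\varepsilon$, additions, negations and equality tests in $\Pic^0(X)$ can be performed with $O(g^{2+\varepsilon})$ operations in $\K$. A class is stored as $\Ot(g)$ elements of $\K$.
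\end{thm}

Here $\Ot$ ignores logarithmic factors. The algorithm is Monte Carlo, with error probability below any prescribed power of $1/g$. To our knowledge, the best earlier bound valid for all curves was $O(g^{\omega+\varepsilon})$, where $\omega$ is the exponent of matrix multiplication. It is due to Khuri-Makdisi \cite{KM07} and also assumes a precomputation.

\paragraph{Plane curves.}
Suppose now that only an equation is given. We call $F\in\K[x,y]$ \emph{admissible} if it is absolutely irreducible of total degree $d\ge2$ and monic of degree $d$ in $y$, if the curve $F=0$ has $d$ distinct points at infinity, and if its singularities are nodes with distinct abscissas. Any irreducible nodal curve is admissible in general projective coordinates. Let $V_{d,g}$ be the variety of admissible polynomials of degree $d$ and geometric genus $g$. For a divisor $D=D_+-D_-$ on the normalisation, let $|D|=\deg D_++\deg D_-$.

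\begin{thm}\label{thm:rr}
In every positive characteristic and for all $d,g$, there is a dense open subset $V_{d,g}^\varepsilon\subset V_{d,g}$ with the following property. Given $F\in V_{d,g}^\varepsilon(\F_q)$ and any divisor $D$, a Monte Carlo algorithm returns a uniformly random element of $L(D)$, as a quotient of two polynomials in $x$ and $y$, with an expected
\[
O\big((d+g+|D|)^{2+\varepsilon}(\log q)^{2+\varepsilon}\big)
\]
bit operations.
\end{thm}

The open set is given by an explicit rank condition (Definition \ref{def:Sk}). The point of the bound is that it involves the geometric genus. The best earlier bound that we know, $\Ot((d^2+\deg D_+)^{(\omega+1)/2})$ \cite{ACL20,ACL24}, involves the arithmetic genus. When $g$ and $|D|$ are $O(d)$, the cost drops from $d^{\omega+1}$ to $d^{2+\varepsilon}$, which is almost linear in the size of $F$. By Brill--Noether theory, every plane model of a curve with general moduli satisfies $g=O(d)$.

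\paragraph{Rational curves.}
The case $g=0$ gives:

\begin{thm}\label{thm:param}
There is a Las Vegas algorithm which, given $F\in V_{d,0}^\varepsilon(\F_q)$, computes a birational parametrisation $(x(t),y(t))\in\F_q(t)^2$ of the curve $F=0$ with an expected $O(d^{2+\varepsilon}(\log q)^{2+\varepsilon})$ bit operations.
\end{thm}

\paragraph{Main ideas.}
In \cite{PW19}, high powers of $y$ are traded for monomials in a few approximate roots. We make a similar trade globally. Suppose that $k$ functions of degree $O(d+g)$ have monomials of degree $O(d^{1/k})$ which span the function field over $\K(x)$. We prove that a slightly larger set of monomials then spans, over $\K$, a space containing a \emph{complete} Riemann--Roch space, up to an explicit Jacobian factor. Riemann--Roch problems thus become linear systems of size about $d+g$ whose matrices are multivariate evaluation maps. These can be applied in almost linear time, so Wiedemann's method solves the systems in almost quadratic time.

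Such functions exist on every curve, but finding them is itself a Riemann--Roch problem. For plane curves, we break this circle by taking $y$ and its first $k-1$ derivatives. They have no poles caused by the nodes, and a deformation argument shows that they have the spanning property on a general curve. The adjoint conditions are never imposed.

\paragraph{Related results.}
Quadratic bounds for the group law were known for hyperelliptic curves \cite{Ca87} and for curves of bounded gonality \cite{He02}. We borrow from \cite{KM07} the encoding of a divisor by a few random sections and the reduction of the group law to ``flips''. The algorithm of \cite{KM07} has the advantage of being Las Vegas.

The complexity of the Brill--Noether method is studied in \cite{LS20,ACL20,ACL24,ABCL22}. These papers return a basis of $L(D)$ and do not need the curve to be general. Classical parametrisation algorithms use adjoints or integral bases \cite{SW91,vH97}.

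Our trace formula is the classical Bezoutian identity for complete intersections \cite{SS75}; our concern is the control of degrees. The idea of adjoining derivatives to obtain many monomials of small degree appears in list decoding \cite{Ko15,BCPZZ26}. Our algorithmic tools are black box linear algebra \cite{Wi86,KS91} and multivariate multipoint evaluation \cite{KU11,HL23}.

\paragraph{Organisation.}
Section \ref{sec:span} shows that spanning systems capture complete Riemann--Roch spaces. Section \ref{sec:deriv} constructs such systems. Section \ref{sec:comp} gives the main subroutines and proves Theorem \ref{thm:jac}. Section \ref{sec:plane} proves Theorems \ref{thm:rr} and \ref{thm:param}. Section \ref{sec:conc} discusses what is left open.

\section{Riemann--Roch spaces from a spanning system}\label{sec:span}

\subsection{Main result}

\paragraph{Notations.}
Let $E=\K(X)$ and let $x\in E$ be a separating element. We denote by $H$ its divisor of poles, and we put $d=\deg H=[E:\K(x)]$. As usual, $L(D)=\{h\in E:\dv h\ge -D\}$, where $\dv 0$ is larger than every divisor.

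\begin{dfn}
Let $A$ be an effective divisor and let $k,e\ge 1$. A \emph{spanning system} of type $(k,e,A)$ is a tuple $\y=(y_1,\dots,y_k)\in L(A)^k$ whose monomials of total degree at most $e$ span $E$ over $\K(x)$.
\end{dfn}

Fix such a system, and indeterminates $Y=(Y_1,\dots,Y_k)$. We put
\[
a=2ke,\qquad c=\left\lfloor\frac{(2e+1)\deg A}{d}\right\rfloor+1 .
\]
Let $\Pc(n,m)\subset\K[x,Y]$ be the space of polynomials of degree less than $n$ in $x$ and of total degree at most $m$ in $Y$. The space of \emph{short relations} is
\[
\Rc=\{\Phi\in\Pc(c,2e+1):\ \Phi(x,\y)=0\}.
\]
We write $\nabla\Phi=\big(\partial\Phi/\partial Y_j\,(x,\y)\big)_{1\le j\le k}\in E^k$.

\begin{thm}\label{thm:cond}
The vectors $\nabla\Phi$, for $\Phi\in\Rc$, span $E^k$ over $E$. Moreover, let $\Phi_1,\dots,\Phi_k\in\Rc$ and $J=\det(\nabla\Phi_1,\dots,\nabla\Phi_k)$. Then, for all $\ell\ge0$,
\begin{equation}\label{eq:cond}
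J\cdot L(\ell H-aA)\ \subset\ \{Q(x,\y):\ Q\in\Pc(\ell+kc,a)\}.
\end{equation}
\end{thm}

The first assertion lets us choose $J\ne0$. Nothing is assumed on the singularities of the image of $X$ under $(x,\y)$.

\subsection{Key lemmas and proof of Theorem \ref{thm:cond}}

Let $S=\K(x)[Y]$, and let $S_m$ be its subspace of polynomials of degree at most $m$. Let $I$ be the kernel of the evaluation map $S\to E$, and $I_m=I\cap S_m$.

\begin{lem}\label{lem:grad}
The $\K(x)$-linear map $\nabla:I_{2e+1}\to E^k$ is onto.
\end{lem}

\begin{proof}
Let $I'$ be the ideal generated by $I_{e+1}$. Since $S_e\to E$ is onto, we have $S_{e+1}=S_e+I_{e+1}$. Induction on the degree gives $S=S_e+I'$, hence $I=I_e+I'=I'$.

For $\Phi\in I$ and $Q\in S$ we have $\nabla(Q\Phi)=Q(\y)\nabla\Phi$. Thus $\nabla I$ is the $E$-span of $\nabla I_{e+1}$. Every scalar of $E$ is the value of an element of $S_e$, so $\nabla I=\nabla I_{2e+1}$. Finally, $I$ contains the minimal polynomial of $y_j$, written in the variable $Y_j$. By separability, its gradient is a non-zero multiple of the $j$-th unit vector. Hence $\nabla I=E^k$.
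\end{proof}

The relations in Lemma \ref{lem:grad} may have large degree in $x$. The next lemma shows that most of them do not.

\begin{lem}\label{lem:codim}
The $\K(x)$-span of $\Rc$ has codimension less than $d$ in $I_{2e+1}$.
\end{lem}

\begin{proof}
Let $n=\dim S_{2e+1}$, so that $\dim I_{2e+1}=n-d$. The space $\Pc(c,2e+1)$ has dimension $cn$ over $\K$. Evaluation maps it to $L((c-1)H+(2e+1)A)$, whose dimension is at most
\[
(c-1)d+(2e+1)\deg A+1<2cd .
\]
Therefore $\dim_\K\Rc>c(n-2d)$. Let $\rho$ be the dimension of the $\K(x)$-span of $\Rc$. The projection on $\rho$ suitable monomials in $Y$ is injective on this span, and it maps $\Rc$ to vectors of polynomials of degree less than $c$. So $\dim_\K\Rc\le c\rho$, and $\rho>n-2d$.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:cond}.}
By the two lemmas, the $\K(x)$-span of $\nabla\Rc$ has codimension less than $d$ in $E^k$. A proper $E$-subspace of $E^k$ has codimension at least $d$ over $\K(x)$. This gives the first assertion.

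Let $Z=(Z_1,\dots,Z_k)$ be new indeterminates. Divided differences give identities
\[
\Phi_i(x,Y)-\Phi_i(x,Z)=\sum_{j=1}^k\Phi_{ij}(x,Y,Z)\,(Y_j-Z_j),
\]
where $\Phi_{ij}$ has degree less than $c$ in $x$, has total degree at most $2e$ in $(Y,Z)$, and satisfies $\Phi_{ij}(x,Y,Y)=\partial\Phi_i/\partial Y_j$. Write
\[
\Delta=\det(\Phi_{ij})=\sum_{|\beta|\le a}\Delta_\beta(x,Y)\,Z^\beta,\qquad \Delta_\beta\in\Pc(kc,a).
\]
Given $h\in L(\ell H-aA)$, define
\[
Q=\sum_\beta \Tr_{E/\K(x)}(h\,\y^\beta)\,\Delta_\beta(x,Y).
\]
Each $h\y^\beta$ lies in $L(\ell H)$, so its trace is a polynomial in $x$ of degree at most $\ell$. Hence $Q\in\Pc(\ell+kc,a)$. We have
\[
Q(x,\y)=\sum_\sigma\sigma(h)\,\Delta(x,\y,\sigma\y),
\]
where $\sigma$ runs over the $\K(x)$-embeddings of $E$ in an algebraic closure of $E$. If $\sigma$ is not the identity, then $\y-\sigma\y\ne0$, because $\y$ generates $E$ over $\K(x)$. This vector is in the kernel of the matrix $(\Phi_{ij}(x,\y,\sigma\y))$, so the term of index $\sigma$ vanishes. The remaining term is $hJ$. \hfill$\square$

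\section{From arbitrary spanning systems to derivatives}\label{sec:deriv}

From now on, $k\ge2$ is a fixed integer and $b=\lceil d^{1/k}\rceil$. For $\lambda\in\K$, we denote by $\A_\lambda$ the $\K$-algebra of functions on the fibre $x=\lambda$ of $X$. It has dimension $d$. We shall use the following remark twice: if some functions are regular along this fibre and have linearly independent images in $\A_\lambda$, then they are independent over $\K(x)$. To see this, reduce modulo $x-\lambda$ a relation with coprime polynomial coefficients.

\subsection{Every curve has a spanning system}

\begin{prop}\label{prop:exist}
Let $H$ be an effective divisor of degree $d\ge2g+1$, and assume that $\K$ has more than $4d^2$ elements. Then $H$ is the divisor of poles of a separating element $x$, and there is a spanning system of type $(k,kb,2H)$.
\end{prop}

\begin{proof}
Since $H$ is very ample, the spaces $L(H-P)$, for $P$ in the support of $H$, and the space $\{h\in L(H):\mathrm{d}h=0\}$ are proper subspaces of $L(H)$. We take $x$ outside their union.

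At most $2d+2g-2$ fibres of $x$ are ramified. Choose an unramified fibre $x=\lambda$. The \'etale algebra $\A_\lambda$ has a primitive element $\theta$, since $\K$ is large enough. The map $L(2H)\to\A_\lambda$ is onto by Riemann--Roch, because $d>2g-2$. Let $y_i\in L(2H)$ lift $\theta^{b^{i-1}}$. The monomials in $\y$ with partial degrees less than $b$ reduce to all the powers $\theta^j$ with $j<b^k$. So $d$ of them are independent over $\K(x)$.
\end{proof}

\subsection{Derivatives on a general plane curve}\label{ssec:deriv}

Let $F\in V_{d,g}$, and let $X$ be the normalisation of its projective curve. The function $x$ has degree $d$ and is unramified at infinity, and $y\in L(H)$. We write
\[
\dv(\mathrm{d}x)=R-2H,\qquad \deg R=2d+2g-2,
\]
where $R$ is effective and supported at finite places. The Hasse derivatives $y_1=y$, $y_2=\mathrm{d}y/\mathrm{d}x,\dots$ are the elements of $E$ defined by
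\begin{equation}\label{eq:hasse}
F(x+T,\ y_1+y_2T+y_3T^2+\cdots)=0\quad\text{in }E[[T]].
\end{equation}

\begin{lem}\label{lem:poles}
The functions $y_1,\dots,y_k$ lie in $L(H+2kR)$.
\end{lem}

\begin{proof}
Let $P$ be a place with uniformiser $\tau$. The series $\sum y_iT^{i-1}$ expands at $P$ as $y(\tau+\sigma)$, where $\sigma$ is the series in $T$ without constant term such that $x(\tau+\sigma)=x(\tau)+T$.

Suppose that $P$ is finite. Then $T=x_1\sigma+x_2\sigma^2+\cdots$, where the $x_j$ are integral and $x_1=\mathrm{d}x/\mathrm{d}\tau$. With $\sigma=x_1\sigma'$, this reads
\[
T/x_1^2=\sigma'+x_2\sigma'^2+x_1x_3\sigma'^3+\cdots .
\]
So $\sigma'$, and hence $y(\tau+\sigma)$, is a series in $T/x_1^2$ with integral coefficients. This gives $v_P(y_i)\ge-2(i-1)v_P(\mathrm{d}x)$.

At infinity, we take $\tau=1/x$, so that $\tau+\sigma=\tau/(1+\tau T)$. As $v_P(y)\ge-1$, we get $v_P(y_i)\ge-1$.
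\end{proof}

\begin{dfn}\label{def:Sk}
We say that $F$ has property $(\mathrm S_k)$ if the monomials of total degree at most $k^2b$ in $y_1,\dots,y_k$ span $E$ over $\K(x)$. They then give a spanning system of type $(k,k^2b,H+2kR)$.
\end{dfn}

\begin{thm}\label{thm:generic}
In any characteristic, property $(\mathrm S_k)$ defines a dense open subset of $V_{d,g}$.
\end{thm}

We may assume $\K$ algebraically closed. The curves of $V_{d,g}$ have $\delta=\binom{d-1}2-g$ nodes, and each node imposes one equation on the coefficients. Hence every irreducible component of $V_{d,g}$ has dimension at least
\[
\frac{d(d+3)}2-\delta=3d+g-1
\]
(see \cite{CHT23} for Severi varieties in arbitrary characteristic).

Fix a component. Let $\Omega$ be a separable closure of its function field, and let $F\in\Omega[x,y]$ be its generic member. Choose $\lambda\in\K$ such that $F(\lambda,y)$ is separable, and let $P_1,\dots,P_d\in X(\Omega)$ be the points above $\lambda$.

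\begin{lem}\label{lem:indep}
Consider $s$ of the points $P_j$, with $ks\le3d-1$. The $ks$ values $y_i(P_j)$ at these points are algebraically independent over $\K$.
\end{lem}

\begin{proof}
Let $\partial$ be a $\K$-derivation of $\Omega$. Let $F^\partial$ be obtained by applying $\partial$ to the coefficients of $F$, and put $\xi_\partial=-F^\partial/F_y\in\Omega(X)$.

The singular scheme of a nodal curve is \'etale, so the nodes have coordinates in $\Omega$. Apply $\partial$ to the equation $F=0$ at a node. Since $F_x$ and $F_y$ vanish there, so does $F^\partial$. Let $\mathcal N$ be the sum of the $2\delta$ places above the nodes. We have $\dv F^\partial\ge\mathcal N-dH$, and the adjunction formula gives $\dv F_y=R+\mathcal N-(d-1)H$. Therefore
\[
\xi_\partial\in L(R+H).
\]
The $\Omega$-linear map $\partial\mapsto\xi_\partial$ is injective, because $\deg_yF^\partial<d$ and $\partial$ is determined by its values on the coefficients of $F$. Its source has dimension at least $3d+g-1$. Its target has dimension exactly $3d+g-1$, since $\deg(R+H)=3d+2g-2$. So this map is bijective.

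Now specialise \eqref{eq:hasse} at $P_j$ and apply $\partial$. As $\partial\lambda=0$, we find that
\[
\sum_{i\ge1}\partial\big(y_i(P_j)\big)\,T^{i-1}
\]
is the expansion of $\xi_\partial$ at $P_j$ in the uniformiser $T=x-\lambda$. Since $\deg(R+H)-ks\ge2g-1$, Riemann--Roch lets us prescribe freely the first $k$ coefficients of an element of $L(R+H)$ at our $s$ points. Hence the $ks$ elements $\partial(y_i(P_j))$ can be prescribed freely.

Suppose that the values $y_i(P_j)$ satisfy a non-trivial polynomial relation over $\K$, and take one of least degree. Applying these derivations shows that its partial derivatives are relations too, so they are zero. The relation is then a non-zero constant or, in characteristic $p$, a $p$-th power. Both cases are impossible.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:generic}.}
By \eqref{eq:hasse}, each $y_i$ is the quotient by a power of $F_y$ of a universal polynomial in $x$, $y$ and the coefficients of $F$. Clear denominators in the monomials and reduce modulo $F$. Property $(\mathrm S_k)$ then says that a matrix with $d$ rows, whose entries are polynomials in $x$ and in the coefficients of $F$, has rank $d$ over $\K(x)$. This is an open condition, and it remains to check it for the generic member $F$ above.

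If $k>d$, the powers of $y$ suffice, so assume $k\le d$. Fix a point $P_j$ and split the other points into at most $k$ groups of size at most $\lceil d/k\rceil$. One group together with $P_j$ consists of $s\le d$ points, with $ks\le d+2k-1\le3d-1$. By Lemma \ref{lem:indep}, their images under $\y$ have algebraically independent coordinates.

Such points impose independent conditions on the polynomials with partial degrees less than $b$, because $s$ points of a $b\times\dots\times b$ grid do. So some polynomial in $\y$ of total degree at most $kb$ vanishes on the group but not at $P_j$. The product of these polynomials over all groups has degree at most $k^2b$, and it vanishes at every point of the fibre except $P_j$. Since $j$ is arbitrary, the monomials of degree at most $k^2b$ span $\A_\lambda=\Omega^d$. This proves $(\mathrm S_k)$. \hfill$\square$

\begin{xmp}\label{ex:fermat}
Let $F=x^d+y^d-1$, with $d$ invertible in $\K$. Then $y_i\in y\,\K(x)$ for all $i$, so the monomials of degree at most $k^2b$ span at most $k^2b+1$ dimensions. Property $(\mathrm S_k)$ thus fails for large $d$.
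\end{xmp}

\section{Complexity. Proof of Theorem \ref{thm:jac}}\label{sec:comp}

\subsection{Complexity model}

We work in two settings. In the \emph{amortised} setting of Theorem \ref{thm:jac}, we count operations in $\K$, and data depending only on the curve are free. In the \emph{finite} setting of Theorems \ref{thm:rr} and \ref{thm:param}, we have $\K=\F_q$ and nothing is free; a cost $C$ then means an expected $O(C(\log q)^{2+\varepsilon})$ bit operations. The letter $\eta$ denotes an arbitrarily small positive constant, chosen after $k$. Implied constants depend on $k$ and $\eta$. We use freely the softly linear algorithms of \cite{GG13} for products, gcds, resultants, remainder trees and rational interpolation of univariate polynomials.

Random scalars are drawn uniformly from a finite set $\Sigma\subset\K$, with $\Sigma=\K$ in the finite setting. We assume that $|\Sigma|$ exceeds a large fixed power of the size of the input. If $\K$ is too small, we first replace it by an extension of logarithmic degree. Every failure probability below is at most a fixed polynomial in the size of the input, divided by $|\Sigma|$.

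A \emph{random element} of a vector space is the image of a uniform vector of $\Sigma^n$ under a linear surjection chosen independently of that vector. It lies in a given proper subspace with probability at most $1/|\Sigma|$, and it is uniform if $\Sigma=\K$.

We rely on the following three results.
\begin{description}
\item[(W)] \cite{Wi86,KS91} Let $\varphi$ be a linear map between spaces of dimension at most $M$. A random element of $\ker\varphi$ can be computed with $O(M)$ applications of $\varphi$ and $\Ot(M^2)$ other operations. The failure probability is $O(M^2/|\Sigma|)$.
\item[(KU)] \cite{KU11} Fix $m$. A polynomial over $\F_q$ in $m$ variables, with partial degrees less than $\beta$, can be evaluated at $M$ points with $(\beta^m+M)^{1+\eta}(\log q)^{1+o(1)}$ bit operations.
\item[(HL)] \cite{HL23} Over any sufficiently large field, the same task takes $\Ot(\beta^m+M)$ operations, after a precomputation depending only on the points and on $\beta$.
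\end{description}

\subsection{Main subroutines}

\paragraph{Evaluation.}
A \emph{tower algebra} is a quotient $\K[T_1,\dots,T_4]/(t_1,\dots,t_4)$, where each $t_i\in\K[T_1,\dots,T_i]$ is monic in $T_i$. Multiplication in such an algebra has softly linear cost. The next lemma is a variant of the reduction of modular composition to multipoint evaluation given in \cite{KU11}.

\begin{lem}\label{lem:eval}
Fix $n$. Let $\A$ be a product of tower algebras, of total dimension at most $M$, and let $z\in\A^n$. Let $Q$ be a polynomial over $\K$ with partial degrees less than $s_1,\dots,s_n$, where $s_1\cdots s_n\le M$. Then $Q(z)$ is computed with cost $O(M^{1+\eta})$. In the amortised setting, this needs a precomputation depending on $z$ and the $s_i$, but not on $Q$.
\end{lem}

\begin{proof}
Let $\nu$ be a large constant and $\beta=\lceil M^{1/\nu}\rceil$. By writing exponents in base $\beta$, we view $Q(z)$ as the value of a polynomial $Q'$ at the elements $z_i^{\beta^j}$. This polynomial has $m=\sum\lceil\log_\beta s_i\rceil\le\nu+n$ variables and partial degrees less than $\beta$, and $\beta^m\le M\beta^n$.

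In each factor of $\A$, compute the elements $z_i^{\beta^j}$ and lift them to reduced polynomials in $T_1,\dots,T_4$. Substituting these lifts in $Q'$ gives a polynomial whose degree in $T_i$ is less than $m\beta\deg_{T_i}t_i$. We obtain it by evaluation and interpolation on a grid, and we then reduce it modulo the $t_i$.

Over all factors, the grids contain $O(\beta^4M)$ points. The values of $Q'$ are given by one call to (KU) or (HL), and the other steps cost $\Ot(\beta^{O(1)}M)$. It suffices to take $\nu$ large compared with $n/\eta$.
\end{proof}

\paragraph{Imposing a divisor.}
Fix a spanning system and an integer $\ell\ge0$. We put
\[
\Qc=\Pc(\ell+kc,a),\qquad G_0=(\ell+kc)H+aA .
\]
For $Q\in\Qc$, the function $Q(x,\y)$ lies in $L(G_0)$. The Jacobian $J$ of Theorem \ref{thm:cond} is of this form. For a divisor $G$, let
\[
\Qc(G)=\{Q\in\Qc:\ \dv Q(x,\y)\ge G\}.
\]

\begin{lem}\label{lem:impose}
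Let $M\ge\max\big((\ell+kc)(a+1)^k,\ \deg G_++k\deg G_0\big)$. Suppose that $x,y_1,\dots,y_k$ are expanded at each place $P$ of $G_++kG_0$, with absolute precision the multiplicity of $P$ in this divisor. Then $\Qc(G)$ is the kernel of a linear map from $\Qc$ to a space of dimension at most $M$, which can be applied with cost $O(M^{1+\eta})$.
\end{lem}

\begin{proof}
Write $z=(x,y_1,\dots,y_k)$, and put $n_0=\ell+kc-1$ and $n_1=\dots=n_k=a$. Fix a place $P$. For each index $i$ such that $z_i$ has a pole at $P$, replace $z_i$ by $1/z_i$, and replace $Q$ by its reciprocal of degree $n_i$ in that variable. This gives
\[
Q(z)=w\,Q^*(z^*),
\]
where $z^*$ is regular at $P$ and $w$ is the product of the corresponding powers $z_i^{n_i}$. Note that $0\le-v_P(w)\le k\,v_P(G_0)$.

The condition at $P$ says that $Q^*(z^*)$ vanishes in $\K_P[\tau]/(\tau^{r_P})$, where $\K_P$ is the residue field, $\tau$ is a uniformiser, and $r_P=\max(0,v_P(G)-v_P(w))$. Our residue fields will have at most three levels, so these rings are tower algebras. Their total dimension is at most $M$. There are at most $2^{k+1}$ different polynomials $Q^*$, and we apply Lemma \ref{lem:eval} to each.
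\end{proof}

\subsection{The group law}

\paragraph{Precomputation.}
Fix an effective divisor $H$ with $2g+1\le d=O(g)$, for instance a tricanonical divisor. Choose $x$ and $\y$ by Proposition \ref{prop:exist}, and $J\ne0$ by Theorem \ref{thm:cond}. Here $A=2H$. With $\ell=2a+3$, the integers $e$, $a$, $c$ and $\ell$ are all $O(d^{1/k})$. By \eqref{eq:cond}, we have
\begin{equation}\label{eq:LmH}
L(mH)=\{Q(x,\y)/J:\ Q\in\Qc(\dv J-mH)\},\qquad m=1,2,3 .
\end{equation}
We precompute the data of Lemma \ref{lem:impose} for these three divisors. We can take $M=O(d^{1+1/k})$.

We also fix eight unramified finite fibres of $x$ on which $J$ does not vanish. Let $\A$ be the product of their algebras, each given by a primitive element. The map $L(7H)\to\A$ is injective, and we store functions through their images in $\A$. We precompute $1/J\in\A$ and the data of Lemma \ref{lem:eval} for $(x,\y)\in\A^{k+1}$.

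\paragraph{Encoding of classes.}
A \emph{list of level $m$} is a list $f_1,\dots,f_r$ of non-zero elements of $L(mH)$. It defines the effective divisor
\[
D=\min_i(\dv f_i+mH).
\]
If $D$ is effective and $md-\deg D\ge2g$, then $mH-D$ has no base point. Two random elements of $L(mH-D)$ then define $D$, except with probability $O(md/|\Sigma|)$. Indeed, the second one only has to avoid a proper subspace for each extra zero of the first one.

Every divisor of degree zero is equivalent to $D-H$ for some effective divisor $D$ of degree $d$. We encode its class by a list of level $2$ and length $2$ which defines $D$.

\begin{prop}[Flip]\label{prop:flip}
Let $f_1,\dots,f_r$ be a list of level $m\le4$ defining $D$, with $r\le4$, and let $D'=\dv f_1+mH-D$. For $1\le m'\le3$, a random element of $L(m'H-D')$ can be computed with $O(M^{2+\eta})$ operations.
\end{prop}

\begin{proof}
For $h\in L(m'H)$, we have
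\[
\dv(hf_i/f_1)+m'H=(\dv h+m'H-D')+(\dv f_i+mH-D).
\]
The minimum over $i$ of the last term is zero. Hence $h\in L(m'H-D')$ if and only if $hf_i/f_1\in L(m'H)$ for all $i$.

By \eqref{eq:LmH}, these functions $h$ are exactly the quotients $Q_1(x,\y)/J$, where
\[
Q_1,\dots,Q_r\in\Qc(\dv J-m'H),\qquad Q_1(x,\y)f_i=Q_i(x,\y)f_1\ \text{ in }\A\quad(2\le i\le r).
\]
Equality in $\A$ is enough, since both sides lie in $J\cdot L(7H)$. This linear system has size $O(M)$. By Lemmas \ref{lem:eval} and \ref{lem:impose}, its matrix is applied with $O(M^{1+\eta})$ operations, and all evaluation points are independent of the $f_i$. We conclude with (W).
\end{proof}

\paragraph{Proof of Theorem \ref{thm:jac}.}
Let $D_1-H$ and $D_2-H$ be given. The four products of the functions in their lists form a list of level $4$ defining $D_1+D_2$. Two calls to Proposition \ref{prop:flip} give a list of level $3$ for a divisor $D'\sim4H-D_1-D_2$ of degree $2d$. Two more calls give a list of level $2$ for a divisor $D''\sim3H-D'$ of degree $d$. In both steps, we sample sections of a divisor of degree $d\ge2g$, as required. Since
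\[
D''-H\sim(D_1-H)+(D_2-H),
\]
this performs the addition.

Starting from the list of $D_1$, a flip with $m'=2$ gives a divisor $D_1'\sim2H-D_1$, which encodes the opposite class. The class is zero if and only if $L(H-D_1')\ne0$, and a flip with $m'=1$ decides this. Equality is tested on the difference of two classes.

Extending $\K$ is harmless, as $\Pic^0(X)$ embeds in the class group over the extension. It remains to choose $k$ and $\eta$ with $(1+1/k)(2+\eta)<2+\varepsilon$. \hfill$\square$

\section{Plane curves. Proofs of Theorems \ref{thm:rr} and \ref{thm:param}}\label{sec:plane}

We are now in the finite setting. Choose $k\ge2$ with $2/k<\varepsilon$, and let $V^\varepsilon_{d,g}$ be the set defined by $(\mathrm S_k)$. It is open and dense by Theorem \ref{thm:generic}. For $F$ in this set, we use the derivatives $\y$ of Section \ref{ssec:deriv}, with $e=k^2b$ and $A=H+2kR$. We put
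\[
N=d+g+|D|,\qquad B=eN,\qquad \ell=\left\lceil\frac{a\deg A+\deg D_++g}{d}\right\rceil .
\]
Since $\deg A=O(N)$ and $e^k=O(d)$, we have
\begin{equation}\label{eq:sizes}
\ell+kc=O(B/d),\qquad (\ell+kc)(a+1)^k=O(B),\qquad\deg G_0=O(B).
\end{equation}

A divisor is given as a list of places with multiplicities. A finite place is given by a prime $\pi\in\K[x]$, an irreducible factor of $F$ modulo $\pi$ and, at a node, an irreducible factor of the tangent cone. A place at infinity is given by an irreducible factor of the leading form of $F$.

Factoring a polynomial of degree $n$ over $\F_{q^f}$ costs $\Ot((nf)^2)$ in our units \cite{GS92}. So any collection of factorisations with $\sum nf=O(B)$ costs $\Ot(B^2)$.

\subsection{Local computations}

\begin{lem}\label{lem:local}
Each of the following tasks has cost $O(B^{2+\eta})$.
\begin{enumerate}
\item Given primes $\pi$ of total degree $O(B)$, compute the images of the $y_i$ in the algebras $\K[x,y]/(\pi,F_\pi)$, where $F_\pi$ is the product of the simple factors of $F$ modulo $\pi$.
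\item Given places of total degree $O(B)$, and precisions $r_P$ with $\sum r_P\deg P=O(B^2)$, expand $x,y_1,\dots,y_k$ at these places.
\item Compute $R$ and $g$.
\item Given $Q\in\Qc$ with $u=Q(x,\y)\ne0$, compute $\dv u$.
\end{enumerate}
\end{lem}

\begin{proof}
1. With remainder trees, reduce modulo each $\pi$ the partial Hasse derivatives of $F$ of order less than $k$. We get $F_\pi$ by dividing $F$ by $\gcd(F,F_y^d\bmod F)$. As $F_y$ is invertible modulo $(\pi,F_\pi)$, equation \eqref{eq:hasse} then gives the $y_i$ with $O(1)$ operations in each algebra. The total cost is $\Ot(dB)$.

2. Every branch is smooth. In one of the charts $(x,y)$ and $(1/x,y/x)$, choose linear coordinates $(\tau,w)$ centred at the point, with the branch tangent to $w=0$. Newton iteration from $w=0$ converges to the branch. This also holds at a node, since there $F(\tau,0)$ has valuation at least $3$ and $F_w(\tau,0)$ has valuation $1$. We run each iteration for all places at once, evaluating the equation of the chart and its derivatives by Lemma \ref{lem:eval}. The $y_i$ then follow by solving for $\sigma$ modulo $T^k$, as in the proof of Lemma \ref{lem:poles}. This loses $O(1+|v_P(\mathrm{d}x)|)$ terms at $P$. We find $v_P(\mathrm{d}x)$ by doubling the precision, and $\sum|v_P(\mathrm{d}x)|\deg P=O(N)$.

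3. At a finite place, $\mathrm{d}x$ and $\mathrm{d}y$ do not both vanish, and $y_2=\mathrm{d}y/\mathrm{d}x$ is regular at infinity. So $R$ is the divisor of poles of $y_2$. For a random $\mu\in\K$, the function $y_2-\mu$ has no zero on the fibres which meet $R$. The prime factors of the denominator of its norm to $\K(x)$ are then exactly the primes below $R$.

This norm has degree at most $\deg R$. Its value at a random point of $\K$ is a univariate resultant, available from item 1. We interpolate it, doubling the number of points until the result passes a test at a further random point. We factor the denominator. For each factor $\pi$, we factor $\gcd(F,F_y)$ modulo $\pi$, and the tangent cone if we meet a node.

The ramification index of a finite place $P$ is at most $1+v_P(R)$, and a fibre contains at most one node. Hence, for any prime $\pi$,
\begin{equation}\label{eq:gcd}
\deg\pi\cdot\deg_y\gcd(F\bmod\pi,\ F_y\bmod\pi)\le2\deg\pi+2\deg R_\pi ,
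\end{equation}
where $R_\pi$ is the part of $R$ above $\pi$. So these factorisations fit in the bound. Item 2 gives the multiplicities of $R$, and $\deg R$ gives $g$.

4. The norm of $u$ has degree at most $\deg G_0=O(B)$. We interpolate it from $O(B)$ fibres, where we evaluate $u$ by item 1 and Lemma \ref{lem:eval}. We factor its numerator. Any finite zero or pole of $u$ lies above one of these factors or above a prime below $R$.

For each such prime $\pi$, we list the places centred at multiple roots of $F$ modulo $\pi$, as in item 3. By \eqref{eq:gcd}, their total degree is $O(B)$. The other zeros of $u$ are given by the factors of the polynomials $\gcd(u,F_\pi)$, and their total degree is at most $\deg G_0$. We add the places at infinity.

We now have places of total degree $O(B)$ which contain the support of $\dv u$. We evaluate $u$ there as in the proof of Lemma \ref{lem:impose}, doubling the precision at each place until a non-zero term appears. The sum of the final precisions, weighted by degrees, is $O(B)$.
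\end{proof}

\subsection{The main algorithm}

\begin{algorithm}[H]
\TitleOfAlgo{\texttt{RandomSection}$(F,D)$}
\KwIn{$F\in V^\varepsilon_{d,g}(\F_q)$ and a divisor $D$.}
\KwOut{A uniformly random element of $L(D)$.}
Compute $R$, $g$, the places of $H$, and the parameters $a,c,\ell$\;
Draw random short relations $\Phi_1,\dots,\Phi_k\in\Rc$\;
Compute $J=\det(\nabla\Phi_1,\dots,\nabla\Phi_k)$ and $\dv J$\;
Draw a random $Q\in\Qc(\dv J+aA+D_+-\ell H)$ and put $u=Q(x,\y)$\;
Compute $\dv u$\;
Draw a random $Q'\in\Qc(\dv u-D)$ and put $u'=Q'(x,\y)$\;
\Return{$u'/u$}
\end{algorithm}

\paragraph{Proof of Theorem \ref{thm:rr}.}
We first prove correctness. By Theorem \ref{thm:cond}, the short relations whose gradient lies in a given proper $E$-subspace of $E^k$ form a proper subspace of $\Rc$. So $J\ne0$ with probability at least $1-k/q$.

By \eqref{eq:cond}, the function $u$ is uniform in $J\cdot L(\ell H-aA-D_+)$. This divisor has degree at least $g$, so $u\ne0$ with probability at least $1-1/q$. We then have
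\[
u\cdot L(D)\subset J\cdot L(\ell H-aA).
\]
By \eqref{eq:cond} again, every element of $u\cdot L(D)$ is the value of a polynomial of $\Qc$. Hence evaluation maps $\Qc(\dv u-D)$ onto $u\cdot L(D)$, and $u'/u$ is uniform in $L(D)$.

We now bound the cost. Lines 1, 3 and 5 are covered by Lemma \ref{lem:local}, since the polynomial of $\Qc$ giving $J$ is obtained with $O(1)$ products of size $O(B)$.

For line 2, take more than $c+(2e+1)\deg A/d$ values $\lambda$ such that $F(\lambda,y)$ is separable. A function of $L(cH+(2e+1)A)$ which vanishes on these fibres is zero. So $\Rc$ is the kernel of an evaluation map to a product of tower algebras of dimension $O(B)$, and we use Lemma \ref{lem:eval} and (W).

In lines 4 and 6, the positive part of the imposed divisor has degree $O(B)$. We use \eqref{eq:sizes}, item 2 of Lemma \ref{lem:local}, Lemma \ref{lem:impose} and (W). Thus every line costs $O(B^{2+\eta})$.

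It remains to write the output in terms of $x$ and $y$. Let $h$ be $u/J$ or $u'/J$, so that $h\in L(\ell H)$. Write $F(x,T)/(T-y)=\sum_{j<d} w_jT^j$, where $w_j\in L((d-1-j)H)$. Euler's formula
\[
F_y\,h=\sum_{j<d}\Tr_{E/\K(x)}(hw_j)\,y^j
\]
shows that $F_yh$ is a polynomial of total degree less than $\ell+d$ and of degree less than $d$ in $y$. We interpolate both polynomials from $\ell+d$ random fibres, and we return their quotient.

If $\F_q$ had to be extended, we first factor the places of $D$ over the extension, and at the end we take the trace of the output down to $\F_q$. This preserves uniformity and multiplies degrees by $O(\log N)$. Since $B=O(N^{1+1/k})$, the theorem follows for small $\eta$. \hfill$\square$

\paragraph{Proof of Theorem \ref{thm:param}.}
The curve $X$ has $q+1$ rational places, and a fibre of $x$ contains at most $d$ of them. So the fibre above a random point of $\mathbb P^1(\F_q)$ contains one with probability at least $1/d$. We examine such fibres in batches of $d$, using multipoint evaluation and root finding. This gives a rational place $P$ with cost $\Ot(d^2)$.

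Theorem \ref{thm:rr} provides a uniform element $t$ of the two-dimensional space $L(P)$. With probability at least $1/2$ it is not constant, and then $E=\F_q(t)$. It is a quotient of polynomials of degree $\Ot(d)$, whose valuations at $P$ are $\Ot(d^2)$ in absolute value. By Lemmas \ref{lem:eval} and \ref{lem:local}, we obtain its first $O(d)$ terms at $P$ with cost $O(B^{2+\eta})$. Reversion and composition of series, at cost $\Ot(d^2)$, give $O(d)$ terms of $x$ and $y$ in the uniformiser $1/t$. Both are rational functions of $t$ of degree at most $d$, so Pad\'e approximation recovers them.

Finally, we certify the result. We check that $x(t)$ has degree exactly $d$. We check that $F(x(t),y(t))$ vanishes at $2d^2+1$ points which are not poles, using Lemma \ref{lem:eval} over an extension if necessary. This rational function has degree at most $2d^2$, so it is then zero. We get an embedding $E\subset\F_q(t)$, which is an equality because both fields have degree $d$ over $\F_q(x)$. We restart if a check fails or if the run exceeds a constant multiple of its expected cost. \hfill$\square$

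\section{Further comments}\label{sec:conc}

\paragraph{Special plane curves.}
Theorem \ref{thm:jac} holds for every curve, but we prove Theorems \ref{thm:rr} and \ref{thm:param} only under property $(\mathrm S_k)$. As Example \ref{ex:fermat} shows, derivatives may bring nothing new when $y$ satisfies a simple differential equation. We do not know how to build a spanning system in almost quadratic time from an arbitrary plane equation.

\paragraph{Range of the improvement.}
Our bounds are asymptotic, and their constants grow quickly as $\varepsilon$ decreases. For $|D|=O(d+g)$, Theorem \ref{thm:rr} improves on \cite{ACL20} when $g\le d^{\gamma}$ with $\gamma<(\omega+1)/2$. For smooth or mildly singular plane curves, the Brill--Noether method remains faster.

\paragraph{Below the exponent two?}
All the linear maps used in the group law are applied in almost linear time, so the quadratic cost comes only from (W). A subquadratic method for the system of Proposition \ref{prop:flip} would give a subquadratic group law on every Jacobian.

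\end{document}
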